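\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\ce{\mathcal{E}}
\newcommand\cp{\mathcal{P}}
\newcommand\cq{\mathcal{Q}}
\newcommand\cs{\mathcal{S}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}
\newcommand\al{\alpha}
\newcommand\alz{{\aleph_0}}
\newcommand\alo{{\aleph_1}}
\newcommand\z{\mathbb{Z}}
\newcommand\perpp{{}^{\perp}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\obj{Obj}
\DeclareMathOperator\co{Cone}

\begin{document}

\title{On purely generated weight structures: a short proof of the theorem of Bondarko and Sosnilo}
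\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bondarko and Sosnilo on the weight structure generated by an {\it $\al$-negative} class in a triangulated category that has coproducts of fewer than $\al$ objects. All six assertions of the theorem are proved in their original generality, and only textbook facts about distinguished triangles are quoted. The main simplification concerns the hardest assertion, which reduces $\al$-negativity to countable negativity. Its original proof relies on virtual $t$-truncations, cohomology of homotopy colimits, and Bousfield localization. We replace these by the octahedral axiom and the invertibility of $\id-s$ for a nilpotent $s$. The same argument gives a criterion for $\al$-negativity that involves no transfinite closure.
\end{abstract}

\tableofcontents

\section*{Introduction}

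The subject of this paper is the main construction theorem of \cite{bs} (Theorem 2.2.1 there, and Theorem \ref{tmain} below). We prove it directly from the axioms.

Weight structures, also known as co-$t$-structures, go back to M. Bondarko \cite{bws} and D. Pauksztello \cite{pau}. The bounded ones are generated by classes of objects that have no extensions of positive degree between them. Bondarko and V. Sosnilo carried this construction over to categories with coproducts of fewer than $\al$ objects, where $\al$ is an uncountable regular cardinal. They call a class $\cp$ {\it $\al$-negative} if it admits no non-zero morphisms into the closure of $\cup_{i>0}\cp[i]$ under extensions and these coproducts. Their theorem produces a weight structure from such a class, computes its heart, and describes the weight-exact functors out of it. Its last assertion says that $\cp$ is $\al$-negative as soon as the class $\cq$ of coproducts of fewer than $\al$ elements of $\cp$ is $\alo$-negative.

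Most of the difficulty lies in that last assertion, which is deduced in \cite[\S4.1]{bs} from a structure theorem for countably smashing weight structures. One compares an object with the homotopy colimit of its weight truncations. Morphisms from non-compact objects into this colimit are hard to compute (see Remark 4.1.5(3) of ibid.), so the comparison is made by means of {\it virtual $t$-truncations} of representable functors. This requires several results from other papers: these truncations are cohomological, they convert countable coproducts into products, and they detect weights. The argument also uses the computation of cohomology of homotopy colimits and the Bousfield localization theory of \cite[\S9.1]{nee}.

We need none of this. Killing the ``cells'' of an object $M$ one degree at a time gives a sequence $M=M_0\to M_1\to\dots$, and hence a shift endomorphism $s$ of $T=\coprod M_n$. High powers of $s$ factor through highly connected objects. Thus $s$ is nilpotent on each group $\cu(P[i],T)$, $P\in\cp$, whether or not $P$ is compact; so $\id-s$ is invertible. One octahedron then shows that $M$ is a cone of an endomorphism of a countable coproduct of objects of $\cq\star\cq[1]\star\dots\star\cq[n]$, $n\ge 0$. This description is visibly stable under coproducts of fewer than $\al$ objects, which is all that is needed.

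For the other five assertions we keep the plan of \cite{bs} and shorten its ingredients by standard means. Closure under retracts is obtained there from a criterion that involves Karoubi envelopes and an endofunctor $F\cong F[2]\oplus\id$; here it comes from one split triangle. The $3\times 3$ lemma is replaced by the associativity of $\star$. From the general theory of weight structures we use a single fact, whose short proof is included.

We know of no complete proof of the theorem other than the original one. However, sequences and telescopes like ours are familiar in silting theory. The closest arguments are those of P. Nicol\'as, M. Saor\'in, and A. Zvonareva \cite{nsz} and of S. Breaz \cite{bre}; Remarks \ref{rlem} and \ref{rtel} say what is borrowed and what is changed.

The paper is arranged as follows. Section \ref{sprel} fixes the terminology and lists the facts that we quote. The whole proof is in \S\ref{smain}. In \S\ref{ssup}, which is not needed for the proof, we strengthen the last assertion of the theorem.

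\section{Preliminaries}\label{sprel}

In \S\ref{snot} we fix notation and recall elementary properties of triangles. In \S\ref{sws} we define weight structures. Apart from a few abbreviations, the terminology is that of \cite{bs}.

\subsection{Notation and standard facts}\label{snot}

\begin{itemize}
\item $\cu$, $\cu'$, and $\du$ are triangulated categories, calligraphic letters denote classes of objects, and $\al$ is an infinite regular cardinal.

\item $\cx\perp\cy$ means that $\cu(X,Y)=0$ for all $X\in\cx$ and $Y\in\cy$. We put $\cx^\perp=\{M:\cx\perp M\}$ and $\perpp\cy=\{M:M\perp\cy\}$.

\item $\cx\star\cy$ is the class of those $M$ that fit into a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\cx$ and $Y\in\cy$. A class $\cx$ is {\it extension-closed} if $0\in\cx$ and $\cx\star\cx\subset\cx$. It is {\it Karoubi-closed} if it contains the retracts of its elements.

\item An {\it $\al$-coproduct} is a coproduct of a (possibly empty) family of fewer than $\al$ objects. A category is {\it $\al$-smashing} if it has all $\al$-coproducts, and a class of its objects is {\it $\al$-smashing} if it is closed under them. For $\al=\alo$ we say {\it countably smashing}.

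\item A class is {\it $\al$-closed} if it is both $\al$-smashing and extension-closed. The smallest $\al$-closed class containing $\cx$ is denoted by $[\cx]^\al$. This operation commutes with shifts.

\item For a class $\cp$ in an $\al$-smashing category we put
$$\cp^\al_{\le 0}=[\cup_{i\le 0}\cp[i]]^\al,\qquad \cp^\al_{\ge 0}=[\cup_{i\ge 0}\cp[i]]^\al .$$
The full triangulated subcategory with object class $[\cup_{i\in\z}\cp[i]]^\al$ is denoted by $\langle\cp\rangle^\al$; it is the {\it $\al$-localizing subcategory generated by $\cp$}.

\item $\cp^{\oplus\al}$ is the class of all $\al$-coproducts of elements of $\cp$. It is $\al$-smashing because $\al$ is regular.
\end{itemize}

\begin{pr}\label{pst}
\begin{enumerate}
\item\label{ioct} For composable morphisms $f$ and $g$ there is a distinguished triangle $\co(f)\to\co(gf)\to\co(g)\to\co(f)[1]$. The operation $\star$ is associative.

\item\label{isplit} If $\cx\perp\cy[1]$ then every element of $\cy\star\cx$ is isomorphic to $X\oplus Y$ for some $X\in\cx$ and $Y\in\cy$. In particular, $\cy\star\cx\subset\cx\star\cy$.

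\item\label{iret} Let $M\in\cx\star\cy$. If $M\perp\cy$ (resp. $\cx\perp M$) then $M$ is a retract of an element of $\cx$ (resp. of $\cy$).

\item\label{icop} In an $\al$-smashing category, $\al$-coproducts of distinguished triangles are distinguished. Hence $\cx\star\cy$ is $\al$-smashing if $\cx$ and $\cy$ are.

\item\label{iperp} The classes $\cx^\perp$ and $\perpp\cy$ are extension-closed, and $\perpp\cy$ is closed under all coproducts that exist. Hence, in an $\al$-smashing category, $\cx\perp\cy$ implies $[\cx]^\al\perp\cy$. In particular, an object $M$ of $\langle\cp\rangle^\al$ is zero if $\cp[i]\perp M$ for all $i\in\z$.
\end{enumerate}
\end{pr}
\begin{proof}
Assertion \ref{ioct} consists of the octahedral axiom and its consequence \cite[Lemme 1.3.10]{bbd}. Assertions \ref{isplit} and \ref{iret} hold because a distinguished triangle with a zero arrow splits. For assertion \ref{icop} see \cite[Proposition 1.2.1, Remark 1.2.2]{nee}. Assertion \ref{iperp} follows from the long exact sequences of morphism groups and the definition of a coproduct; in its last sentence one obtains $M\perp M$.
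\end{proof}

\subsection{Weight structures: definitions}\label{sws}

\begin{defi}\label{dws}
A {\it weight structure} $w$ on $\cu$ consists of two classes $\cu_{w\le 0}$ and $\cu_{w\ge 0}$ such that, with $\cu_{w\le i}=\cu_{w\le 0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge 0}[i]$:

(i) both classes are Karoubi-closed;

(ii) $\cu_{w\le -1}\subset\cu_{w\le 0}$ and $\cu_{w\ge 1}\subset\cu_{w\ge 0}$;

(iii) $\cu_{w\le 0}\perp\cu_{w\ge 1}$;

(iv) $\obj\cu=\cu_{w\le 0}\star\cu_{w\ge 1}$ (equivalently, $\obj\cu=\cu_{w\le -1}\star\cu_{w\ge 0}$).
\end{defi}

\begin{defi}\label{dmore}
\begin{enumerate}
\item The {\it heart} of $w$ has object class $\cu_{w=0}=\cu_{w\le 0}\cap\cu_{w\ge 0}$.

\item $w$ is {\it left non-degenerate} if $\cap_{i\in\z}\cu_{w\ge i}$ contains zero objects only. It is {\it $\al$-smashing} if $\cu$ and $\cu_{w\ge 0}$ are.

\item $w$ is {\it generated} by $\cp$ if $\cu_{w\ge 0}=(\cup_{i<0}\cp[i])^\perp$. It is {\it $\al$-generated} by $\cp$ if $\cu$ is $\al$-smashing, $\cu_{w\le 0}=\cp^\al_{\le 0}$, and $\cu_{w\ge 0}=\cp^\al_{\ge 0}$.

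\item Let $v$ be a weight structure on $\du$. An exact functor $F:\cu\to\du$ is {\it left weight-exact} if $F(\cu_{w\le 0})\subset\du_{v\le 0}$, {\it right weight-exact} if $F(\cu_{w\ge 0})\subset\du_{v\ge 0}$, and {\it weight-exact} if it is both.

\item A class $\cp$ in an $\al$-smashing category is {\it $\al$-negative} if $\cp\perp\cp^\al_{\ge 0}[1]$. For $\al=\alo$ we say {\it countably negative}.
\end{enumerate}
\end{defi}

The only general property of weight structures that we need is the following one from \cite{bws}.

\begin{pr}\label{port}
$\cu_{w\le 0}=\perpp\cu_{w\ge 1}$ and $\cu_{w\ge 0}=(\cu_{w\le -1})^\perp$. Hence both classes are extension-closed, and $\cu_{w\le 0}$ is closed under all coproducts that exist in $\cu$.
\end{pr}
\begin{proof}
The inclusions $\subset$ are axiom (iii). The opposite ones follow from axioms (iv) and (i) by Proposition \ref{pst}(\ref{iret}). Now apply Proposition \ref{pst}(\ref{iperp}).
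\end{proof}

\section{On weight structures generated by $\al$-negative classes}\label{smain}

The two lemmas of \S\ref{slem} suffice for the first five assertions of the theorem. In \S\ref{stel} we give the nilpotence argument that is responsible for the sixth. The theorem is stated and proved in \S\ref{sthm}.

\subsection{Two lemmas on $\al$-closed classes}\label{slem}

The first lemma will give weight decompositions and the heart.

\begin{lem}\label{lstar}
Let $\cu$ be $\al$-smashing.

1. If $\cx$ and $\cy$ are $\al$-closed and $\cx\perp\cy[1]$, then $[\cx\cup\cy]^\al=\cx\star\cy$.

2. If $\cp$ is $\al$-negative, then $\cp^\al_{\ge 0}=\cp^{\oplus\al}\star\cp^\al_{\ge 0}[1]$.
\end{lem}
\begin{proof}
1. We have $\cx\cup\cy\subset\cx\star\cy\subset[\cx\cup\cy]^\al$. The class $\cx\star\cy$ is $\al$-smashing by Proposition \ref{pst}(\ref{icop}). It is extension-closed since, by Proposition \ref{pst}(\ref{ioct},\ref{isplit}),
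$$\cx\star\cy\star\cx\star\cy\subset\cx\star\cx\star\cy\star\cy=\cx\star\cy .$$

2. Put $\cx=\cp^{\oplus\al}$ and $\cy=\cp^\al_{\ge 0}[1]$. Then $\cx\perp\cy$, and $\cy$ contains both $\cx[1]$ and $\cy[1]$. Since $\cx\perp\cx[1]$, extensions of elements of $\cx$ split; so $\cx$ is $\al$-closed. Since $\cx\perp\cy[1]$, assertion 1 applies.
\end{proof}

The second lemma will give axiom (i).

\begin{lem}\label{lkar}
Let $\cu$ be countably smashing, and let $\cx$ be an $\alo$-closed class with $\cx[1]\subset\cx$ or $\cx[-1]\subset\cx$. Then $\cx$ is Karoubi-closed.
\end{lem}
\begin{proof}
Retracts in $\cu$ are direct summands; so let $N\oplus N'\in\cx$. The object $U=\coprod_{n\ge 0}(N\oplus N')$ lies in $\cx$, and $U\cong N\oplus U$. The split triangles $U\to U\to N\to U[1]$ and $N\to U\to U\to N[1]$ show that $N$ belongs to $\cx\star\cx[1]$ and to $\cx[-1]\star\cx$. One of these two classes is contained in $\cx$.
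\end{proof}

\begin{rema}\label{rlem}
Neither lemma is new. Lemma \ref{lstar} is contained in Proposition 2.1.1 and the proof of Theorem 2.2.1(3) of \cite{bs}. Reordering the factors of a $\star$-product is a standard device of silting theory; cf. \cite[\S2]{ai} and \cite[Lemma 8]{nsz}.

The proof of Lemma \ref{lkar} is the classical Eilenberg swindle. In \cite[\S2.1]{bs} this lemma is derived from a longer swindle modelled on \cite[Theorem 3.1]{sch}. That argument also splits idempotents and applies to some categories without countable coproducts, but the theorem needs neither feature.
\end{rema}

\subsection{A nilpotent shift}\label{stel}

\begin{defi}\label{ds}
Let $\cq$ be a class of objects of a countably smashing category. We put $\cq_0=\{0\}$ and $\cq_{n+1}=\cq_n\star\cq[n]=\cq\star\cq[1]\star\dots\star\cq[n]$. We write $\cs(\cq)$ for the class of all coproducts $\coprod_{n\ge 0}L_n$ with $L_n\in\cq_n$.
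\end{defi}

\begin{pr}\label{ptel}
Let $\cu$ be countably smashing, $\cq\subset\obj\cu$, and $\cs=\cs(\cq)$.

1. If $\cu$ and $\cq$ are $\al$-smashing, then so are $\cs$ and $\cs\star\cs[1]$.

2. Suppose that $(\cup_{i\in\z}\cq[i])^\perp$ contains zero objects only. Let $\ce$ be a countably smashing class such that
$$\ce[1]\subset\ce\subset\cq\star\ce[1]\qquad\text{and}\qquad\cq\perp\ce[1].$$
Then $\ce\subset\cs\star\cs[1]$.
\end{pr}
\begin{proof}
1. Each $\cq_n$ is $\al$-smashing by Proposition \ref{pst}(\ref{icop}). Hence so is $\cs$, as $\coprod_j\coprod_nL_{n,j}\cong\coprod_n\coprod_jL_{n,j}$; and then so is $\cs\star\cs[1]$.

2. Let $M\in\ce$. Since $\ce[n]\subset\cq[n]\star\ce[n+1]$, we can choose inductively
$$M=M_0\xrightarrow{s_0}M_1\xrightarrow{s_1}M_2\to\cdots,\qquad M_n\in\ce[n],\quad\co(s_n)\in\cq[n+1].$$
Let $f_n:M\to M_n$ be the composite morphisms ($f_0=\id_M$). Proposition \ref{pst}(\ref{ioct}) and induction give $\co(f_n)\in\cq_n[1]$. Put
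$$U=\coprod_{n\ge 0}M,\qquad T=\coprod_{n\ge 0}M_n,\qquad f=\coprod_{n\ge 0}f_n:U\to T .$$
By Proposition \ref{pst}(\ref{icop}), $\co(f)\cong L[1]$ for some $L\in\cs$. Let $\sigma:U\to U$ and $s:T\to T$ send the $n$-th summand to the $(n+1)$-th one by means of $\id_M$ and $s_n$, respectively. Then $f\sigma=sf$.

{\it The morphism $\id-s$ is invertible.} Let $X\in\cq[i]$ for some $i\in\z$, and take $m>\max(i,0)$. The morphism $s^m$ factors through $\coprod_{n\ge m}M_n\in\ce[m]$, and $X\perp\ce[m]$. So $s$ acts nilpotently on $\cu(X,T)$, and therefore $\id-s$ acts bijectively. As this holds for all $i$, the long exact sequence gives $\co(\id-s)\in(\cup_{i\in\z}\cq[i])^\perp$. Hence this cone is zero.

{\it The cone of $\id-\sigma$ is $M$.} Let $\iota:M\to U$ be the embedding of the zeroth summand. For every object $N$, the functor $\cu(-,N)$ turns $(\iota,\id-\sigma):M\oplus U\to U$ into the bijection $(g_n)_{n\ge 0}\mapsto(g_0,(g_n-g_{n+1})_{n\ge 0})$. So $(\iota,\id-\sigma)$ is an isomorphism, and the claim follows.

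By the first claim, the morphism $f(\id-\sigma)=(\id-s)f$ has the same cone as $f$. So the triangle $\co(\id-\sigma)\to\co(f(\id-\sigma))\to\co(f)$ of Proposition \ref{pst}(\ref{ioct}) has the form
$$M\to L[1]\to L[1]\to M[1].$$
Rotating it we obtain $M\in\cs\star\cs[1]$.
\end{proof}

\begin{rema}\label{rtel}
1. The morphisms $\id-s$ and $\id-\sigma$ are the telescope maps of M. B\"okstedt and A. Neeman \cite{bn}. In their language the first claim says that the homotopy colimit of the $M_n$ vanishes, and the second is the well-known computation for a constant sequence.

2. Presentations of connective objects as homotopy colimits of bounded ones are known in several settings. See \cite[Theorem 4.1.3]{bs} for countably smashing weight structures and \cite[Theorem 2]{nsz} for aisles of partial silting $t$-structures. For stable $\infty$-categories they belong to the theory of left complete weight structures of T. Nikolaus and P. P\"utzst\"uck \cite{np}.

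3. The argument closest to ours is in \cite[\S2]{bre}, where it serves to construct $t$-structures. It uses a sequence of the same kind and the same commutative square $f(\id-\sigma)=(\id-s)f$. There the square is completed to a $3\times 3$ diagram for every tail of the sequence, and the homotopy colimit is estimated by using its independence of the tail. The nilpotence of $s$ lets us omit both steps.
\end{rema}

\subsection{The main theorem}\label{sthm}

The following statement is Theorem 2.2.1 of \cite{bs}, with the same numbering of assertions.\footnote{In the last assertion of loc. cit. the coproducts are said to be taken over elements of $\cu$. This is a misprint for $\cp$; cf. Corollary 4.1.4(I.2) of ibid.} Note that $\al=\alz$ is allowed in assertions \ref{t2}--\ref{t4}.

\begin{theo}\label{tmain}
Let $\cu$ and $\cu'$ denote $\al$-smashing triangulated categories.
\begin{enumerate}
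\item\label{t1} Let $\al>\alz$, let $\cp\subset\obj\cu'$ be $\al$-negative, and put $\cu=\langle\cp\rangle^\al$. Then $\cp$ $\al$-generates an $\al$-smashing weight structure on $\cu$.

\item\label{t2} Let $w$ be a weight structure on $\cu$ that is $\al$-generated by a class $\cp$. Then $\cp$ is $\al$-negative, $\cp$ generates $w$, and $w$ is left non-degenerate.

\item\label{t3} For $w$ and $\cp$ as in assertion \ref{t2}, $\cu_{w=0}$ is the class of retracts of elements of $\cp^{\oplus\al}$.

\item\label{t4} For the same $w$ and $\cp$, let $v$ be a weight structure on $\du$, and let $F:\cu\to\du$ be an exact functor that preserves $\al$-coproducts. Then $F$ is left weight-exact exactly when $F(\cp)\subset\du_{v\le 0}$. If $v$ is $\al$-smashing, then $F$ is right weight-exact exactly when $F(\cp)\subset\du_{v\ge 0}$.

\item\label{t5} Let $\al>\alz$. If a functor $F$ as in assertion \ref{t4} is weight-exact and surjective on objects, then $F(\cp)$ $\al$-generates $v$ (which is not assumed to be $\al$-smashing). In particular, any $\al$-smashing weight structure on $\cu$ with $\cp$ in its heart equals $w$.

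\item\label{t6} Let $\al>\alz$. A class $\cp\subset\obj\cu$ is $\al$-negative if and only if $\cp^{\oplus\al}$ is countably negative.
\end{enumerate}
\end{theo}
\begin{proof}
We write $\ca=\cp^\al_{\le 0}$, $\cb=\cp^\al_{\ge 0}$, and $\cq=\cp^{\oplus\al}$. Thus $\ca[-1]\subset\ca$, $\cb[1]\subset\cb$, and $\cq\subset\ca\cap\cb$.

\ref{t1}. The couple $(\ca,\cb)$ satisfies axiom (ii), and so also axiom (i) by Lemma \ref{lkar}. Since $\cp[i]\perp\cb[1]$ for all $i\le 0$, Proposition \ref{pst}(\ref{iperp}) gives axiom (iii). In particular $\ca\perp\cb[2]$, and Lemma \ref{lstar}(1) gives $\ca\star\cb[1]=[\ca\cup\cb[1]]^\al=\obj\cu$, which is axiom (iv). The class $\cb$ is $\al$-smashing by definition.

\ref{t2}. Axiom (iii) gives $\cp\perp\cb[1]$. By Propositions \ref{pst}(\ref{iperp}) and \ref{port},
$$(\cup_{i<0}\cp[i])^\perp=(\ca[-1])^\perp=\cu_{w\ge 0}.$$
If $M\in\cap_i\cu_{w\ge i}$, then $\cp[i]\perp M$ for all $i$. As $\cu=\langle\cp\rangle^\al$ by axiom (iv), Proposition \ref{pst}(\ref{iperp}) gives $M=0$.

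\ref{t3}. The class $\ca\cap\cb$ is Karoubi-closed and contains $\cq$. Conversely, let $M\in\ca\cap\cb$. Then $M\in\cq\star\cb[1]$ by Lemma \ref{lstar}(2), and $M\perp\cb[1]$. So $M$ is a retract of an element of $\cq$ by Proposition \ref{pst}(\ref{iret}).

\ref{t4}. The conditions are necessary since $\cp\subset\ca\cap\cb$. By Proposition \ref{port}, the class $F^{-1}(\du_{v\le 0})$ is $\al$-closed. It is also stable under $[-1]$; so it contains $\ca$ if it contains $\cp$. If $v$ is $\al$-smashing, then $F^{-1}(\du_{v\ge 0})$ is $\al$-closed and stable under $[1]$; so it contains $\cb$ if it contains $\cp$.

\ref{t5}. The category $\du$ is $\al$-smashing because $F$ is surjective on objects and preserves $\al$-coproducts. Put $\ca'=F(\cp)^\al_{\le 0}$ and $\cb'=F(\cp)^\al_{\ge 0}$. Their preimages under $F$ are $\al$-closed; hence $F(\ca)\subset\ca'$ and $F(\cb)\subset\cb'$.

Applying $F$ to axiom (iv) we get $\obj\du=F(\ca)\star\du_{v\ge 1}=\du_{v\le -1}\star F(\cb)$. By Proposition \ref{pst}(\ref{iret}), every element of $\du_{v\le 0}$ (resp. of $\du_{v\ge 0}$) is a retract of an element of $F(\ca)$ (resp. of $F(\cb)$). So Lemma \ref{lkar} gives $\du_{v\le 0}\subset\ca'$ and $\du_{v\ge 0}\subset\cb'$.

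Next, an $\al$-coproduct of retracts of objects $F(B_j)$, $B_j\in\cb$, is a retract of $F(\coprod B_j)\in\du_{v\ge 0}$. Hence $v$ is $\al$-smashing, and both of its classes are $\al$-closed by Proposition \ref{port}. They contain the relevant shifts of $F(\cp)$, which gives the opposite inclusions.

For the last statement take $F=\id_{\cu}$; it is weight-exact by assertion \ref{t4}.

\ref{t6}. Neither condition changes if we replace $\cu$ by $\langle\cp\rangle^\al$. So we may assume that $(\cup_{i\in\z}\cq[i])^\perp$ is zero, by Proposition \ref{pst}(\ref{iperp}). Put $\ce=\cq^{\alo}_{\ge 0}\subset\cb$.

If $\cp\perp\cb[1]$ then clearly $\cq\perp\ce[1]$. Conversely, let $\cq\perp\ce[1]$. Lemma \ref{lstar}(2), applied to the class $\cq=\cq^{\oplus\alo}$ and the cardinal $\alo$, gives $\ce=\cq\star\ce[1]$. Hence $\ce\subset\cs\star\cs[1]$ for $\cs=\cs(\cq)$, by Proposition \ref{ptel}(2). Since $\cs\subset\ce$, this inclusion is an equality. So $\ce$ is $\al$-smashing by Proposition \ref{ptel}(1). Thus $\ce$ is an $\al$-closed class containing $\cp[i]$ for all $i\ge 0$. Therefore $\ce=\cb$, and $\cp\perp\cb[1]$.
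\end{proof}

\begin{rema}\label{rmain}
1. In assertion \ref{t1} the class $\obj\cu$ is Karoubi-closed in $\cu'$ by Lemma \ref{lkar}. So in that situation the retracts in assertion \ref{t3} may be taken in either category.

2. Regularity of $\al$ was used only to know that $\cp^{\oplus\al}$ is $\al$-smashing, and the inequality $\al>\alz$ only to form countable coproducts. Hence the proof remains valid word for word if ``$\al$-coproduct'' is read as ``small coproduct''. This gives the version for {\it class-negative} classes and {\it smashing} weight structures, which is Corollary 2.3.1(1) of \cite{bs}.
\end{rema}

\section{A supplement}\label{ssup}

Countable negativity is still a condition on a class that is built in transfinitely many steps. Here we deduce from Proposition \ref{ptel} that a single layer of countable coproducts is enough.

\subsection{Testing negativity on coproducts of bounded objects}

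\begin{pr}\label{pcrit}
Let $\al>\alz$, let $\cp$ be a class of objects of an $\al$-smashing category $\cu$, and put $\cq=\cp^{\oplus\al}$ and $\cs=\cs(\cq)$. Then $\cp$ is $\al$-negative if and only if $\cp\perp\cs[1]$. In this case $\cp^\al_{\ge 0}=\cs\star\cs[1]$.
\end{pr}
\begin{proof}
Put $\cb=\cp^\al_{\ge 0}$. The condition is necessary since $\cs\subset\cb$.

Suppose that $\cp\perp\cs[1]$, and hence $\cq\perp\cs[1]$. As before, we may assume that $\cu=\langle\cp\rangle^\al$. Clearly $\cq\subset\cs$. The equalities $\cq_{n+1}=\cq\star\cq_n[1]$ and Proposition \ref{pst}(\ref{icop}) give $\cs[1]\subset\cs\subset\cq\star\cs[1]$. So $\cq\perp\cq[1]$ and $\cq\perp\cs[2]$. By Proposition \ref{pst}(\ref{isplit}), $\cq\star\cq=\cq$ and $\cs[1]\star\cq\subset\cq\star\cs[1]$.

Now let $\ce=\cs\star\cs\star\cs\star\cs$. This class is $\al$-smashing, $\ce[1]\subset\ce$, and $\cq\perp\ce[1]$. Replacing each factor $\cs$ by $\cq\star\cs[1]$ and moving all the factors $\cq$ to the left, we obtain $\ce\subset\cq\star\ce[1]$. So Proposition \ref{ptel}(2) gives
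$$\ce\subset\cs\star\cs[1]\subset\cs\star\cs\subset\ce .$$
Thus these three classes coincide, and $\ce\star\ce=(\cs\star\cs)\star(\cs\star\cs)=\ce$. So $\ce$ is an $\al$-closed subclass of $\cb$ that contains $\cp[i]$ for all $i\ge 0$. Hence $\ce=\cb$, and $\cp\perp\cb[1]$.
\end{proof}

\begin{rema}
Since $\cs\subset\cq^{\alo}_{\ge 0}$, this proposition strengthens Theorem \ref{tmain}(\ref{t6}). It bears on the question, discussed in \cite[Remark 2.2.2(4)]{bs}, of how simple a criterion for $\al$-negativity can be when $\al>\alz$. Remark \ref{rmain}(2) applies to it as well.
\end{rema}

\end{document}
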